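\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathbb H}
\newcommand{\G}{\mathbb G}
\newcommand{\g}{\mathfrak g}
\newcommand{\ff}{\mathfrak f}
\newcommand{\X}{\mathcal X}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vep}{\varepsilon}

\title[Characterization of horizontal quasiconvexity]{A viscosity characterization of horizontal quasiconvexity in the Heisenberg group and in general Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize upper semicontinuous horizontally quasiconvex functions by viscosity inequalities. In the Heisenberg group, the nonstrict second order inequality $L[f]\ge0$ is necessary and sufficient, apart from one obstruction which forces the local maxima of $f$ to fill a set of positive $\mathcal H^3$ measure. This answers a question of Kijowski, Liu, Zhang and Zhou. The same characterization holds in a Carnot group if and only if the group has no Engel quotient. More generally, it holds for an operator of even order $N$ if and only if there is no model filiform quotient of step larger than $N$. We also determine the groups in which $L$ can be replaced by its upper semicontinuous envelope.
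\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The subject of this paper is the extent to which horizontal quasiconvexity can be detected by a differential inequality. We work in a Carnot group $\G$, that is, a simply connected Lie group with Lie algebra $\g=\g_1\oplus\g_2\oplus\cdots$, where $[\g_1,\g_j]=\g_{j+1}$ and only finitely many layers are nonzero. The first layer carries an inner product and has dimension $m\ge2$, called the rank. Elements of $\g$ are regarded as left-invariant vector fields. The basic example is the Heisenberg group $\Hh=\R^3$, with
\[
(x,y,z)\cdot(x',y',z')=\Big(x+x',\,y+y',\,z+z'+\tfrac12(xy'-x'y)\Big).
\]

A horizontal segment is a curve $t\mapsto pe^{tv}$, $0\le t\le1$, with $p\in\G$ and $v\in\g_1$. Following Danielli, Garofalo and Nhieu \cite{DGN}, a set is called h-convex if it contains every horizontal segment whose endpoints it contains. A function is h-quasiconvex if its sublevel sets are h-convex.

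For h-convex \emph{functions}, a second order viscosity characterization is available in every Carnot group \cite{W,JLMS}. Less is known about h-quasiconvex functions. In $\Hh$ they were studied by Sun and Yang \cite{SY}, and Calogero, Carcano and Pini \cite{CCP} gave differential criteria for $C^1$ and $C^2$ functions. A nonlocal first order characterization for upper semicontinuous functions is due to Kijowski, Liu and Zhou \cite{KLZ}.

\subsection{Necessary and sufficient conditions in the Heisenberg group}
Consider the operator
\begin{equation}\label{L}
L[f](p)=\min\{V^2f(p):\ V\in\g_1,\ |V|=1,\ Vf(p)=0\}.
\end{equation}
For $\G=\R^n$ and $f$ upper semicontinuous on a convex open set, Barron, Goebel and Jensen \cite{BGJ} proved the following, with inequalities understood in the viscosity sense.
\begin{enumerate}
\item[(a)] Quasiconvexity implies $L[f]\ge0$.
\item[(b)] The inequality $L[f]>0$ implies quasiconvexity.
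\item[(c)] The inequality $L[f]\ge0$ implies quasiconvexity if $f$ has no local maximum.
\end{enumerate}
Kijowski, Liu, Zhang and Zhou \cite[Theorem 1.1]{KLZZ} established (a) and (b) in $\Hh$, and left (c) as an open question. We answer it affirmatively, in the form of an equivalence.

Let $\Omega$ be an h-convex open set and $f\in USC(\Omega)$. On the open set $\X_\Omega=\{(p,v)\in\G\times\g_1: p,\,pe^v\in\Omega\}$ define the upper semicontinuous function
\begin{equation}\label{M}
M(p,v)=\max_{0\le t\le1}f(pe^{tv}).
\end{equation}
We call $(p,v)$ a \emph{ridge} of $f$ if $M(p,v)>\max\{f(p),f(pe^v)\}$, so that $f$ is h-quasiconvex exactly when it has no ridge. A ridge is \emph{flat} if $M$ is constant in a neighborhood of it. Flat ridges are very special: they produce a set of local maximum points of positive $\mathcal H^{Q-1}$ measure (Proposition \ref{size}). Here $Q$ is the homogeneous dimension, which equals $4$ in $\Hh$.

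\begin{thm}[Characterization in the Heisenberg group]\label{thmH}
Let $\Omega\subset\Hh$ be open and h-convex, and let $f\in USC(\Omega)$. Then $f$ is h-quasiconvex if and only if $L[f]\ge0$ in the viscosity sense and $f$ has no flat ridge. In particular, if the set of local maximum points of $f$ is empty, or merely $\mathcal H^3$-null, then $f$ is h-quasiconvex if and only if $L[f]\ge0$.
\end{thm}

Since $L[f]>0$ excludes local maxima, this contains \cite[Theorem 1.1]{KLZZ}. The exponent $3$ is sharp, and no local condition can replace the absence of flat ridges (Example \ref{plateau}).

\subsection{Necessary and sufficient conditions in Carnot groups}
It is natural to expect Theorem \ref{thmH} in every Carnot group. This is false, and we can say exactly where it fails and what replaces it.

Let $\ff_k$ be the model filiform algebra of step $k\ge1$. It has a basis $E_0,\dots,E_k$, its first layer is spanned by $E_0,E_1$, and its nontrivial brackets are $[E_0,E_j]=E_{j+1}$ for $1\le j<k$. Thus $\ff_1=\R^2$, $\ff_2$ is the Heisenberg algebra and $\ff_3$ is the Engel algebra. By a quotient we mean the image of a surjective Lie algebra homomorphism that preserves the layers. Set
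\[
\kappa=\kappa(\G)=\max\{k:\ \ff_k\text{ is a quotient of }\g\}.
\]
Then $\kappa$ is at most the step, and $\ff_k$ is a quotient of $\g$ for every $k\le\kappa$. For even $N\ge2$, define
\begin{equation}\label{LN}
L_N[f](p)=\inf\{V^Nf(p):\ V\in\g_1,\ |V|=1,\ Vf(p)=\dots=V^{N-1}f(p)=0\},
\end{equation}
with $\inf\emptyset=+\infty$. Note that $L_2=L$.

\begin{thm}[Characterization in Carnot groups]\label{thmG}
Let $\G$ be a Carnot group and let $N\ge2$ be even. The following are equivalent.
\begin{enumerate}
\item[(i)] For every h-convex open $\Omega\subset\G$, a function $f\in USC(\Omega)$ is h-quasiconvex if and only if $L_N[f]\ge0$ in the viscosity sense and $f$ has no flat ridge.
\item[(ii)] Every $f\in C^N(\G)$ without critical points that satisfies $L_N[f]\ge0$ in the viscosity sense is h-quasiconvex.
\item[(iii)] $N\ge\kappa(\G)$.
\end{enumerate}
In particular, statement {\rm(c)} holds in $\G$ if and only if $\G$ has no Engel quotient.
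\end{thm}

Hence the second order operator suffices in all groups of step two, and also in some groups of arbitrarily large step (Example \ref{groups}). When $N<\kappa$, our counterexample has at each point the same Taylor polynomial of order $N$ as some h-quasiconvex function. No other pointwise condition of that order can therefore do better than $L_N$.

The operator $L$ is discontinuous where the horizontal gradient vanishes, and one may weaken the inequalities by using its upper semicontinuous envelope $L^*$. It is shown in \cite{KLZZ} that (c) survives this change in $\R^n$, whereas both (b) and (c) fail for $L^*$ in $\Hh$. These two failures turn out to have different causes.

\begin{thm}[Sufficient conditions with the envelope]\label{thmE}
Let $\G$ be a Carnot group.
\begin{enumerate}
\item The inequality $L^*[f]\ge0$ and the absence of flat ridges imply h-quasiconvexity, for all h-convex open $\Omega$ and all $f\in USC(\Omega)$, if and only if $\kappa(\G)=1$.
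\item The inequality $L^*[f]>0$ implies h-quasiconvexity, for all such $\Omega$ and $f$, if and only if $\G$ is abelian or has rank at least three.
\end{enumerate}
\end{thm}

Algebraic conditions related to ours arise in the study of sets with constant horizontal normal; see \cite{Ma,LM,LNPV}.

The proof of (b) in \cite{KLZZ} uses a test function that is constant along a family of parallel horizontal lines. We keep this idea but let the direction vary, and we test the function $M$ on the space of segments. Near a nonflat ridge, $M$ has upper test functions with nonzero differential. Their jets obey Poisson bracket relations of the kind discovered by Bony \cite{Bo}, and these relations produce a quotient $\ff_k$. A test function with a contact manifold of maximal dimension then yields a violation of $L_{2\lceil k/2\rceil}[f]\ge0$.

\subsection{Applications}
In Section \ref{sec:app} we deduce a criterion for the h-convexity of open sets. We also show that the gap between (a) and (b) cannot be closed by approximation: some continuous h-quasiconvex functions on $\Hh$ are not locally uniform limits of solutions of $L[g]>0$.

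\subsection{Notations}
Functions are real valued, and local maxima need not be strict. We write $\g_{<k}=\g_1\oplus\dots\oplus\g_{k-1}$, $\ad_vY=[v,Y]$ and $Q=\sum_j j\dim\g_j$. The horizontal gradient is $\nabla_H$. Balls $B_r(q)$ and Hausdorff measures refer to the Carnot--Carath\'eodory distance. A \emph{test function} for $f$ at $p$ is a smooth function $\varphi$ with $\varphi\ge f$ near $p$ and $\varphi(p)=f(p)$.

\section{Test functions in the Euclidean space}

Throughout this section, $U\subset\R^d$ is an open ball and $u\in USC(U)$. We write $j\psi(x)=(x,\psi(x),D\psi(x))$, and we let $J(u)$ be the set of all jets $j\psi(x)$, where $\psi$ is a test function for $u$ at $x$. The first lemma is standard.

\begin{lem}[Vanishing gradients]\label{const}
If $\xi=0$ for all $(x,z,\xi)\in J(u)$, then $u$ is constant.
\end{lem}

\begin{proof}
Let $B\subset U$ be a closed ball with center $x_1$ and radius $r$, let $|x_2-x_1|<r$, and let $\vep>0$. Choose a smooth $\theta$ on $[0,r]$ with $\theta(0)=0$, $\theta'>0$, $\theta(|x_2-x_1|)\le\vep$ and $\theta(r)>\max_Bu-u(x_1)$. The maximum of $u-\theta(|\cdot-x_1|)$ over $B$ is not attained on $\partial B$. By hypothesis it is not attained at an interior point other than $x_1$ either. Hence $u(x_2)\le u(x_1)+\vep$. By symmetry, $u$ is locally constant.
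\end{proof}

Fix an open set $O\subset U\times\R\times\R^d$ that meets $J(u)$. Let $\mathcal I$ be the set of smooth functions $g=g(x,\xi)$ on $O$ that vanish on $J(u)\cap O$, and put $\{g,g'\}=g_\xi\cdot g'_x-g_x\cdot g'_\xi$. The next lemma and part (1) of Proposition \ref{contact} are versions for functions of results of Bony and Sj\"ostrand on normals to closed sets; see \cite{Bo} and \cite[Section 8.5]{Ho}. We include proofs of the forms that we need.

\begin{lem}[Propagation of contact]\label{propag}
Let $g\in\mathcal I$, and let $\psi$ be a test function for $u$ at $x_0$ with $j\psi(x_0)\in O$. Let $\psi^s$ be the local smooth solution of
\begin{equation}\label{HJ}
\partial_s\psi^s+g(x,D\psi^s)=0,\qquad\psi^0=\psi,
\end{equation}
and let $(x_s,\xi_s)$ solve $\dot x=g_\xi$, $\dot\xi=-g_x$ with initial value $(x,D\psi(x))$. Then, for all $(x,s)$ near $(x_0,0)$, we have $\psi^s(x)\ge u(x)$, and $\psi(x)=u(x)$ implies $\psi^s(x_s)=u(x_s)$.
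\end{lem}

\begin{proof}
Choose a convex open set $K\Subset O$ and a closed ball $B$ centered at $x_0$ such that $\psi\ge u$ and $j\psi\in K$ near $B$. After adding a $C^1$-small nonnegative function that vanishes near $x_0$, we may assume $\psi>u$ on $\partial B$. Let $x_1\in B$ satisfy $\psi(x_1)=u(x_1)$, and put $\phi=\psi+\vep|\cdot-x_1|^2$ with a small fixed $\vep>0$. By the method of characteristics, the solutions $\psi^s,\phi^s$ of the equation in \eqref{HJ} with data $\psi,\phi$ exist on a fixed neighborhood of $B$ for $|s|<s_0$. Their jets lie in $K$ and their second derivatives in $(x,s)$ are bounded. All these bounds, as well as $s_0$, are independent of $x_1$.

Let $\chi^s$ be either solution, and set $\sigma(s)=\max_B(u-\chi^s)$. Then $\sigma(0)=0$ and $|\sigma(s)|\le C|s|$. After reducing $s_0$, every maximizer $x$ is interior, and $(x,u(x),D\chi^s(x))\in J(u)\cap O$. Therefore $\partial_s\chi^s(x)=-g(x,D\chi^s(x))=0$, which gives
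\[
\sigma(s')\ge u(x)-\chi^{s'}(x)\ge\sigma(s)-C|s-s'|^2.
\]
Exchanging $s$ and $s'$, we conclude that $\sigma\equiv0$. Thus $\psi^s\ge u$ in $B$, and $\phi^s(x)=u(x)$ at some interior point $x$.

The difference $w=\phi^s-\psi^s$ solves a linear equation $\partial_sw+b\cdot Dw=0$ with smooth bounded $b$, so $w\ge0$ in $B$ for small $|s|$. At the point $x$ we have $w=u-\psi^s\le0$. Hence $\phi^s$ and $\psi^s$ have the same jet at $x$, and $\psi^s(x)=u(x)$. The two backward characteristics from this jet coincide, so they start at a point where $\phi=\psi$. The only such point is $x_1$. Thus $x=(x_1)_s$.
\end{proof}

\begin{prop}[Brackets and a maximal contact manifold]\label{contact}
\leavevmode
\begin{enumerate}
\item If $g,g'\in\mathcal I$, then $\{g,g'\}\in\mathcal I$.
\item There exist a nonempty smooth submanifold $S\subset U$ and a smooth function $\psi\ge u$ on a neighborhood of $S$ such that, for all $x\in S$,
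\[
\psi(x)=u(x),\qquad j\psi(x)\in O,\qquad g_\xi(x,D\psi(x))\in T_xS\quad\text{for every }g\in\mathcal I.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Start from a jet in $J(u)\cap O$. By Lemma \ref{propag}, $(x_s,\psi^s(x_s),\xi_s)\in J(u)\cap O$ for small $s$. Now differentiate $g'(x_s,\xi_s)=0$ at $s=0$.

(2) Pairs $(S,\psi)$ with all the listed properties except the last one exist, since $S$ may be a point. Take such a pair with $\dim S$ maximal. Suppose that $g_\xi(x_0,D\psi(x_0))\notin T_{x_0}S$ for some $x_0\in S$ and $g\in\mathcal I$. Then $(x,s)\mapsto x_s$ embeds a neighborhood of $(x_0,0)$ in $S\times\R$ onto a submanifold $\tilde S$ of dimension $\dim S+1$. Choose a smooth function $\varsigma$ near $x_0$ with $\varsigma(x_s)=s$ on $\tilde S$, and set $\tilde\psi(x)=\psi^{\varsigma(x)}(x)$. By Lemma \ref{propag}, $\tilde\psi\ge u$ near $x_0$, with equality on $\tilde S$. Moreover $j\tilde\psi(x_0)=j\psi(x_0)\in O$, because $\partial_s\psi^s(x_0)=0$ at $s=0$. After shrinking $\tilde S$, this contradicts maximality.
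\end{proof}

\section{Horizontal quasiconvexity in Carnot groups}

\subsection{The h-quasiconvexity operators}
We say that $f\in USC(\Omega)$ satisfies $L_N[f]\ge0$ in the viscosity sense if $L_N[\varphi](p)\ge0$ for every $p\in\Omega$ and every test function $\varphi$ at $p$. The inequalities $L[f]>0$, $L^*[f]\ge0$ and $L^*[f]>0$ are defined in the same way. Requiring strict contact, as in \cite{KLZZ}, makes no difference: one can add a high even power of the Euclidean distance to $p$.

The envelope $L^*$ is taken with respect to the horizontal gradient and Hessian. It agrees with $L$ where $\nabla_H\varphi\ne0$, while
\begin{equation}\label{Lstar}
L^*[\varphi](p)=\max_H\ \min_{V\in H,\ |V|=1}V^2\varphi(p)\qquad\text{if }\nabla_H\varphi(p)=0,
\end{equation}
where $H$ ranges over the hyperplanes of $\g_1$. This operator is monotone in the Hessian, so smooth classical solutions of $L^*[f]\ge0$ or $L^*[f]>0$ are viscosity solutions.

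\begin{lem}[Restriction to lines]\label{line}
The viscosity inequality $L_N[f]\ge0$ fails if and only if there exist a test function $\varphi$ at some point $q$, a nonzero $V\in\g_1$ and $c>0$ such that
\begin{equation}\label{viol}
\varphi(qe^{tV})\le f(q)-ct^N\quad\text{for all small }|t|.
\end{equation}
\end{lem}

\begin{proof}
If $L_N[\varphi](q)<0$, then \eqref{viol} follows from Taylor's formula. Conversely, assume \eqref{viol} and put $\theta(t)=f(q)-ct^N-\varphi(qe^{tV})\ge0$. Choose a smooth function $\ell$ near $q$ with $\ell(qe^{tV})=t$. Then $\varphi+\theta\circ\ell$ is a test function at $q$ that equals $f(q)-ct^N$ on the line.
\end{proof}

\subsection{Necessary condition and flat ridges}
The following extends (a), with the same argument as in \cite{BGJ,KLZZ}.

\begin{prop}[Necessary condition]\label{nec}
Let $f\in USC(\Omega)$. Suppose that for every $q\in\Omega$ there is an h-quasiconvex function $\tilde f$ with $\tilde f(q)=f(q)$ and $\tilde f(q')=f(q')+o(|q'-q|^N)$ as $q'\to q$, in Euclidean coordinates. Then $L_N[f]\ge0$. In particular, this holds if $f$ is h-quasiconvex.
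\end{prop}

\begin{proof}
Otherwise \eqref{viol} gives $\tilde f(qe^{\pm tV})<\tilde f(q)$ for small $t>0$, which is impossible.
\end{proof}

\begin{prop}[Size of flat ridges]\label{size}
If $(p_0,v)$ is a flat ridge and $\mu=M(p_0,v)$, then the set $Z$ of local maximum points of $f$ with value $\mu$ satisfies $\mathcal H^{Q-1}(Z)>0$.
\end{prop}

\begin{proof}
Let $M(p,v)=\mu$ for all $p$ in an open neighborhood $D$ of $p_0$. For $p\in D$, take $q=pe^{tv}$ with $t\in[0,1]$ and $f(q)=\mu$. If $q'$ is near $q$, then $f(q')\le M(q'e^{-tv},v)=\mu$. Hence $q\in Z$, and $D\subset ZI$ with $I=\{e^{-tv}:0\le t\le1\}$.

For $r\le1$, the set $B_r(q)I$ is covered by the sets $B_{(1+|v|)r}(q)e^{-jrv}$ with integers $0\le j\le1/r$. Haar measure is bi-invariant, so $B_r(q)I$ has measure at most $Cr^{Q-1}$. If $\mathcal H^{Q-1}(Z)=0$, then $ZI$ would be a null set, although it contains $D$.
\end{proof}

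\begin{example}\label{plateau}
Let $x:\G\to\R$ be a nonzero homomorphism. It is affine along horizontal lines, so monotone functions of $x$ are h-quasiconvex. By Proposition \ref{nec}, $f=-x^{N+2}$ satisfies $L_N[f]\ge0$, but it is not h-quasiconvex. Its local maximum points form the subgroup $\{x=0\}$, which has locally finite $\mathcal H^{Q-1}$ measure. The exponent in Proposition \ref{size} is thus sharp.

Next let $\theta\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$ and be monotone on each side of this interval. Near every point, $\theta(x)$ coincides with an h-quasiconvex function, and yet it is not h-quasiconvex. So flat ridges cannot be excluded by any necessary condition of local nature.
\end{example}

\subsection{Sufficient condition for h-quasiconvexity}
We begin with the algebraic fact that produces filiform quotients.

\begin{lem}[Filiform quotients]\label{alg}
Let $k\ge2$ and $v\in\g_1$, and let $\lambda\in\g^*$ vanish on $\g_{<k}$ but not on $\g_k$. Assume that
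\begin{equation}\label{iso}
\lambda([Y,Y'])=0\quad\text{whenever } Y,Y'\in\g_{<k}\text{ and }\lambda([v,Y])=\lambda([v,Y'])=0.
\end{equation}
Then $k\le\kappa$, and $\lambda(\ad_v^{k-1}W)=1$ for some $W\in\g_1$.
\end{lem}

\begin{proof}
Let $\beta_k\in\g^*$ equal $\lambda$ on $\g_k$ and vanish on the other layers. For $1\le j<k$ put $\beta_j=\beta_k\circ\ad_v^{k-j}$, which vanishes on all layers but $\g_j$. The skew form $\lambda([\cdot,\cdot])$ on $\g_{<k}$ is nonzero, since $\g_k=[\g_1,\g_{k-1}]$. By \eqref{iso} it vanishes on $\ker\beta_{k-1}$. Hence $\beta_{k-1}\ne0$, and the form equals $\tilde\alpha\wedge\beta_{k-1}$ for a linear form $\tilde\alpha$ on $\g_{<k}$. Let $\alpha\in\g^*$ equal $\tilde\alpha$ on $\g_1$ and vanish on the other layers. We claim that
\begin{equation}\label{struct}
\beta_j([Y,Y'])=\alpha(Y)\beta_{j-1}(Y')-\alpha(Y')\beta_{j-1}(Y)\qquad(Y,Y'\in\g,\ 2\le j\le k).
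\end{equation}

For $j=k$, take $Y\in\g_i$ and $Y'\in\g_{i'}$. Both sides vanish unless $i+i'=k$, and in that case the identity is the one just obtained. If \eqref{struct} holds for some $j\ge3$, it follows for $j-1$ from $\alpha\circ\ad_v=0$ and
\[
\beta_{j-1}([Y,Y'])=\beta_j([[v,Y],Y'])+\beta_j([Y,[v,Y']]).
\]
This proves the claim.

Taking $j=k$ and $Y=v$ in \eqref{struct} gives $\alpha(v)=1$. If $\beta_{j-1}=0$, then $\beta_j$ vanishes on commutators and so $\beta_j=0$. Consequently $\beta_1\ne0$, which provides $W$. Since $\beta_1(v)=0$, the forms $\alpha$ and $\beta_1$ are independent. By \eqref{struct}, the map $Y\mapsto\alpha(Y)E_0+\sum_{j=1}^k\beta_j(Y)E_j$ is a layer preserving homomorphism into $\ff_k$. Its image contains $E_0$ and $E_1$, so it is onto.
\end{proof}

The next result is the core of the paper. It assumes no differential inequality.

\begin{thm}[Test functions produced by a nonflat ridge]\label{core}
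Let $\Omega\subset\G$ be open and h-convex, and let $f\in USC(\Omega)$ have a ridge that is not flat. Then there exist $1\le k\le\kappa$ and $q\in\Omega$ with the following properties.
\begin{enumerate}
\item Some test function $\varphi$ at $q$ satisfies \eqref{viol} with $N=2\lceil k/2\rceil$. If $k=1$, then $\nabla_H\varphi(q)\ne0$.
\item If $k\ge2$, there is a test function $\varphi_0$ at $q$ with $\nabla_H\varphi_0(q)=0$ and $Y^2\varphi_0(q)=0$ for all $Y$ in a hyperplane of $\g_1$.
\end{enumerate}
\end{thm}

\begin{proof}
We identify $\X=\G\times\g_1$ with $\R^d$ by exponential coordinates and write $x=(p,v)$. Elements $Y\in\g$ act on the first factor. For $W\in\g_1$, $\partial_W$ denotes the derivative in the second factor in the direction $W$. Let $A$ be the generator of the flow $\Phi_t(p,v)=(pe^{tv},v)$; that is, $A$ is the left-invariant field $v$ at the point $(p,v)$. Then, at $(p,v)$,
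\begin{equation}\label{comm}
[A,Y]=[v,Y],\qquad \ad_A^j\partial_W=-\ad_v^{j-1}W\quad(j\ge1).
\end{equation}
For a vector field $Z$ on $\X$ and a jet $\zeta=(x,z,\xi)$, set
\[
Z^t(x)=d\Phi_{-t}\big(Z(\Phi_tx)\big),\qquad h_Z(\zeta,t)=\xi\cdot Z^t(x).
\]
We have the standard identities
\begin{equation}\label{hid}
\partial_th_Z=h_{[A,Z]},\qquad\{h_Z(\cdot,t),h_{Z'}(\cdot,t)\}=h_{[Z,Z']}(\cdot,t).
\end{equation}
By \eqref{comm} and nilpotency, $h_{\partial_W}(\zeta,\cdot)$ is a polynomial of degree at most the step.

\smallskip
\emph{Step 1: first order conditions.}
Let $x_0$ be the given ridge. Choose $c_0<M(x_0)$ and an open ball $U\subset\X_\Omega$ around $x_0$ such that $f(p),f(pe^v)<c_0$ for all $(p,v)\in U$. Put
\[
\Gamma=\{(x,z,\xi)\in J(M|_U):\ z>c_0\}.
\]
The function $\max\{M,c_0\}$ is not constant on $U$. Its test functions have zero gradient at points where it equals $c_0$, and are test functions for $M$ elsewhere. By Lemma \ref{const}, some element of $\Gamma$ has $\xi\ne0$.

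Let $\zeta=j\psi(x)\in\Gamma$, where $\psi$ is a test function for $M$ at $x=(p,v)$. Call $t\in[0,1]$ a \emph{peak time} for $\zeta$ if $f(pe^{tv})=M(x)$. Necessarily $0<t<1$ and $v\ne0$. With $q=pe^{tv}$ we have
\[
\psi(\Phi_{-t'}(q,v'))\ge M(\Phi_{-t'}(q,v'))\ge f(q)=\psi(x)\quad\text{for $(t',v')$ near $(t,v)$}.
\]
Differentiating in $t'$ and $v'$, we find
\begin{equation}\label{first}
\xi\cdot A(x)=0,\qquad h_{\partial_W}(\zeta,t)=0\quad\text{for all $W\in\g_1$ and all peak times $t$}.
\end{equation}

Suppose that $h_{\partial_W}(\zeta,\cdot)\equiv0$ for all $\zeta\in\Gamma$ and $W\in\g_1$. Its value and first derivative at $t=0$ then give $\xi\cdot\partial_W=\xi\cdot W(x)=0$ on $\Gamma$. Since $\g_1$ generates $\g$, Proposition \ref{contact}(1) yields $\xi=0$ on $\Gamma$, a contradiction. We may thus fix $W_0\in\g_1$ such that $P_\zeta=h_{\partial_{W_0}}(\zeta,\cdot)$ is a nonzero polynomial for some $\zeta\in\Gamma$.

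\smallskip
\emph{Step 2: a smooth peak time.}
Among the $\zeta\in\Gamma$ with $P_\zeta\not\equiv0$, choose $\zeta_0$ with the largest number of distinct complex roots. Let these roots be $t_i$, with multiplicities $r_i$, and surround them by small disjoint discs. For $\zeta$ near $\zeta_0$, Rouch\'e's theorem shows that the $i$-th disc contains $r_i$ roots of $P_\zeta$, counted with multiplicity. If also $\zeta\in\Gamma$, maximality forces these $r_i$ roots to coincide, and leaves no roots outside the discs.

For each real $t_i$, the implicit function theorem provides a smooth solution $t=\tau_i(\zeta)$ of $P_\zeta^{(r_i-1)}(t)=0$ near $(\zeta_0,t_i)$, independent of $z$. Hence there is an open neighborhood $O_1\subset\{z>c_0\}$ of $\zeta_0$ such that, for $\zeta\in\Gamma\cap O_1$, the polynomial $P_\zeta$ is nonzero and all its real roots are among the $\tau_i(\zeta)$. By \eqref{first}, the finitely many sets
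\[
\{\zeta\in\Gamma\cap O_1:\ \tau_i(\zeta)\in[0,1],\ f(pe^{\tau_i(\zeta)v})\ge z\}
\]
cover $\Gamma\cap O_1$. They are relatively closed because $f$ is upper semicontinuous, so one of them has nonempty relative interior. We obtain an open set $O\subset O_1$ meeting $\Gamma$, and a smooth function $\tau=\tau(x,\xi)$ on $O$, such that $\tau(\zeta)$ is a peak time for every $\zeta\in\Gamma\cap O$.

\smallskip
\emph{Step 3: the integer $k$.}
For $\zeta\in\Gamma\cap O$ define $\lambda_\zeta\in\g^*$ by $\lambda_\zeta(Y)=h_Y(\zeta,\tau(\zeta))$. It is nonzero, since otherwise \eqref{first} would give $\xi=0$ and $P_\zeta\equiv0$. Let $k$ be the least integer such that $\lambda_\zeta|_{\g_k}\ne0$ for some $\zeta\in\Gamma\cap O$. After shrinking $O$, every such $\lambda_\zeta$ vanishes on $\g_{<k}$ but not on $\g_k$.

If $Z=\partial_W$ or $Z\in\g_{<k}$, then $g_Z(\zeta)=h_Z(\zeta,\tau(\zeta))$ vanishes on $\Gamma\cap O$, and
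\[
dg_Z=d\big(h_Z(\cdot,t)\big)\big|_{t=\tau(\zeta)}+h_{[A,Z]}(\zeta,\tau(\zeta))\,d\tau.
\]
Call such a $Z$ \emph{admissible at} $\zeta$ if $h_{[A,Z]}(\zeta,\tau(\zeta))=0$. By \eqref{comm}, $Y\in\g_{<k}$ is admissible exactly when $\lambda_\zeta([v,Y])=0$. In particular, all of $\g_{<k-1}$ is admissible, and so is every $\partial_W$ if $k\ge2$.

If $Y,Y'\in\g_{<k}$ are admissible at $\zeta$, then \eqref{hid} and Proposition \ref{contact}(1) give
\[
\lambda_\zeta([Y,Y'])=\{g_Y,g_{Y'}\}(\zeta)=0.
\]
Lemma \ref{alg} now shows that $k\le\kappa$ and that
\begin{equation}\label{nondeg}
\text{for each $\zeta\in\Gamma\cap O$ there is $W\in\g_1$ with $\lambda_\zeta(\ad_v^{k-1}W)=1$.}
\end{equation}
For $k=1$ both assertions are trivial.

\smallskip
\emph{Step 4: a test function invariant under the flow.}
Take $S$ and $\psi$ from Proposition \ref{contact}(2), applied to $M$ and $O$, and write $\bar\tau(x)=\tau(j\psi(x))$. Using the functions $\xi\cdot A(x)$ and $g_Z$, we see that for $x\in S$,
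\begin{equation}\label{tangent}
A(x)\in T_xS,\qquad Z^{\bar\tau(x)}(x)\in T_xS\quad\text{if $Z$ is admissible at $j\psi(x)$}.
\end{equation}

Fix $x_1\in S$, and a small hypersurface $\Pi$ through $x_1$ transversal to $A$. By \eqref{tangent}, $\Pi$ is transversal to $S$. Hence $S\cap\Pi=\{y=0\}$ for a submersion $y:\Pi\to\R^e$, where $e\ge0$, and $T_xS=T_x(S\cap\Pi)\oplus\R A(x)$. The map
\[
(x,\rho)\mapsto\Phi_{\bar\tau(x)+\rho}(x)
\]
is a diffeomorphism from a neighborhood of $(x_1,0)$ in $\Pi\times\R$ onto a neighborhood of a point $\bar x=(q,v)$. We regard $\rho$, $y=y(x)$ and $\Psi=\psi(x)$ as functions on the latter neighborhood, and put $\Sigma=\{\rho=0,\ y=0\}$. Then
\begin{equation}\label{inv}
A\rho=1,\qquad Ay=0,\qquad A\Psi=0.
\end{equation}
Since $\psi\ge M$ and $0<\bar\tau+\rho<1$, we also have
\begin{equation}\label{touch}
\Psi(q',v')\ge f(q')\quad\text{near }\bar x,\qquad\Psi(\bar x)=f(q).
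\end{equation}

Let $x\in S\cap\Pi$, $\zeta=j\psi(x)$ and $t=\bar\tau(x)$. Near $x$, the functions $\Psi\circ\Phi_t$ and $y\circ\Phi_t$ are annihilated by $A$, and they agree with $\psi$ and $y$ on $\Pi$. By \eqref{first}, the differential of the first at $x$ is $d\psi(x)$. The differential of the second vanishes on $T_xS$. Therefore, at the point $\Phi_t(x)\in\Sigma$,
\begin{equation}\label{onSigma}
\partial_W\Psi=0,\qquad Y\Psi=\lambda_\zeta(Y),\qquad Zy=0\quad\text{if $Z$ is admissible at $\zeta$}.
\end{equation}

Fix $W$ as in \eqref{nondeg} for $\zeta=j\psi(x_1)$. If $AF=0$, then $A^j\partial_WF=(\ad_A^j\partial_W)F$. Combining this with \eqref{comm} and \eqref{onSigma}, we obtain
\[
A^j\partial_Wy=0\quad(0\le j\le k-2),\qquad A^j\partial_W\Psi=0\quad(0\le j\le k-1)\qquad\text{on }\Sigma,
\]
and $A^k\partial_W\Psi(\bar x)=-1$. Also $Wy=-A\partial_Wy$ and $W\Psi=-A\partial_W\Psi$. Let $\delta$ denote the Euclidean distance to $\bar x$. Taylor's formula in $\rho$ on $\{y=0\}$ gives
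\begin{equation}\label{taylor}
\begin{aligned}
\partial_Wy&=O(|\rho|^{k-1}+|y|),&\qquad\partial_W\Psi&=-\frac{\rho^k}{k!}(1+O(\delta))+O(|y|),\\
Wy&=O(|\rho|^{\max\{k-2,0\}}+|y|),&W\Psi&=\frac{\rho^{k-1}}{(k-1)!}(1+O(\delta))+O(|y|).
\end{aligned}
\end{equation}

\smallskip
\emph{Step 5: proof of {\rm(1)}.}
Let $N=2\lceil k/2\rceil$. For $0<a\le1$ and small $|t|$, define
\[
\begin{array}{lll}
\gamma(t)=(qe^{t(v-aW)},v),&Z_t=-W&\text{if $k$ is even},\\[2pt]
\gamma(t)=(qe^{tv},v+atW),&Z_t=\partial_W-tW\quad&\text{if $k$ is odd}.
\end{array}
\]
In both cases $\gamma(0)=\bar x$ and $\dot\gamma=A+aZ_t$. The constants below are independent of $a$ and $t$. Along $\gamma$, \eqref{inv} and \eqref{taylor} yield $\rho=t(1+O(a))$ and
\[
|\dot y|=a|Z_ty|\le Ca(|t|^{N-2}+|y|).
\]
By Gronwall's inequality, $|y|\le Ca|t|^{N-1}$. Using \eqref{taylor} once more, we get in both cases
\[
\frac{d}{dt}\Psi(\gamma(t))=aZ_t\Psi=-\frac{aN}{k!}\,t^{N-1}\big(1+O(a+|t|)\big).
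\]
Fixing $a$ small and integrating, we conclude that
\[
\Psi(\gamma(t))\le f(q)-\frac{a}{2\,k!}\,t^N\quad\text{for small }|t|.
\]

If $k$ is even, take $\varphi=\Psi(\cdot,v)$ and $V=v-aW$. If $k$ is odd, take $V=v$ and $\varphi(q')=\Psi(q',v+a\ell(q')W)$, where $\ell$ is smooth and $\ell(qe^{tv})=t$. By \eqref{touch}, $\varphi$ is a test function for $f$ at $q$. Since $\varphi(qe^{tV})=\Psi(\gamma(t))$, it satisfies \eqref{viol}. If $k=1$, then \eqref{onSigma} gives $W\varphi(q)=W\Psi(\bar x)=1$.

\smallskip
\emph{Step 6: proof of {\rm(2)}.}
Let $k\ge2$, $\varphi_0=\Psi(\cdot,v)$ and $\lambda=\lambda_{j\psi(x_1)}$. By \eqref{onSigma}, $Y\Psi=0$ on $\Sigma$ for all $Y\in\g_1$, so $\nabla_H\varphi_0(q)=0$. The $Y\in\g_1$ with $\lambda([v,Y])=0$ form a subspace of codimension at most one. Each of them is admissible, so $Y-(Y\rho)A$ is tangent to $\Sigma$ at $\bar x$. Hence, at $\bar x$,
\[
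Y^2\Psi=(Y\rho)\,AY\Psi=(Y\rho)\,[A,Y]\Psi=(Y\rho)\,\lambda([v,Y])=0.\qedhere
\]
\end{proof}

\subsection{Counterexamples and proofs of the main results}
Let $k\le\kappa$. The group with Lie algebra $\ff_k$ has global coordinates $(x,y_1,\dots,y_k)$, vanishing at the identity, in which
\[
E_0=\partial_x,\qquad E_1=\sum_{j=1}^k\frac{x^{j-1}}{(j-1)!}\,\partial_{y_j}.
\]
We pull these coordinates back to $\G$ by the quotient map, which is a submersion. If $V\in\g_1$ is mapped to $aE_0+bE_1$, then
\begin{equation}\label{coord}
Vx=a,\qquad Vy_k=\frac{b\,x^{k-1}}{(k-1)!},
\end{equation}
and every pair $(a,b)$ occurs.

\begin{example}\label{engel}
Let $N<\kappa$ be even and put $k=N+1$. The functions $f_\pm=y_k\pm x^k$ satisfy $Vf_\pm=(b/N!\pm ka)x^N$. They are therefore monotone along every horizontal line, and hence h-quasiconvex. Consider
\[
f=\min\{f_+,f_-\}=y_k-|x|^k\in C^N(\G).
\]
It has no critical points. Near a point with $x\ne0$ it equals $f_+$ or $f_-$, and at a point with $x=0$ it agrees with both to order $N$. By Proposition \ref{nec}, $L_N[f]\ge0$ in the viscosity sense. However, $f(e^{tV})=-|t|^k$ for $(a,b)=(1,0)$, so $f$ is not h-quasiconvex. In particular, $y_3-|x|^3$ disproves (c) in the Engel group.
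\end{example}

\begin{proof}[Proof of Theorem \ref{thmG}]
Assume (iii). An h-quasiconvex function has no ridge, and it satisfies $L_N[f]\ge0$ by Proposition \ref{nec}. Conversely, suppose that $L_N[f]\ge0$ and that $f$ has a nonflat ridge. Theorem \ref{core} gives \eqref{viol} with the exponent $2\lceil k/2\rceil\le N$, and hence with the exponent $N$. This contradicts Lemma \ref{line}. Thus every ridge of $f$ is flat, and (i) follows.

By Proposition \ref{size}, a function without local maxima has no flat ridge, so (i) implies (ii). Example \ref{engel} shows that (ii) implies (iii). The last assertion is the case $N=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmH}]
Apply Theorem \ref{thmG} with $N=\kappa(\Hh)=2$, together with Proposition \ref{size}.
\end{proof}

\begin{rmk}[A shortcut in $\Hh$]
Theorem \ref{thmH} can be proved from Lemma \ref{const} and \eqref{first} alone. Assume $L[f]\ge0$, and let $\psi$ be any test function for $M$ with jet in $\Gamma$. Restrict $\psi$ to a transversal of $A$ and extend it along the flow up to a peak time. This gives $\Psi$ with $A\Psi=0$, \eqref{touch} and $\partial_W\Psi(\bar x)=0$ for all $W\in\g_1$. Testing with $\Psi(q',v+a\ell(q')W)$ in the direction $v$, we get $-2aW\Psi(\bar x)+a^2\partial_W^2\Psi(\bar x)\ge0$ for all $a\in\R$. Hence $W\Psi(\bar x)=0$ for all $W$. Testing next with $\Psi(\cdot,v)$ in the direction $v+aW$, we get $a[v,W]\Psi(\bar x)+a^2W^2\Psi(\bar x)\ge0$, so $[v,W]\Psi(\bar x)=0$. In $\Hh$ we have $\g=\g_1+[v,\g_1]$, and thus $d\psi=0$ at the contact point. By Lemma \ref{const}, every ridge is flat.
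\end{rmk}

\begin{proof}[Proof of Theorem \ref{thmE}]
When $k=1$, the function $\varphi$ in Theorem \ref{core} satisfies $L^*[\varphi](q)=L[\varphi](q)<0$. This proves sufficiency in (1).

For sufficiency in (2), note that $L^*[f]>0$ excludes local maxima, and hence flat ridges. If $f$ had a ridge, Theorem \ref{core} would apply, and $k=1$ is impossible as before. So $k\ge2$, the group is not abelian, and $m\ge3$ by hypothesis. Any two hyperplanes of $\g_1$ then share a unit vector, and \eqref{Lstar} gives $L^*[\varphi_0](q)\le0$. This is a contradiction.

For necessity we use variants of \cite[Example 3.10]{KLZZ}. Let $\kappa\ge2$, and use \eqref{coord} with $k=2$. The function $f=y_2$ has no critical points and satisfies $Vf=bx$ and $V^2f=ab$. The form $V^2f$ vanishes on the hyperplane $\{b=0\}$, so $L^*[f]\ge0$ everywhere. But $f(e^{tV})=-t^2/2$ for $(a,b)=(1,-1)$. This completes (1).

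If $\G$ is nonabelian of rank two, then $\kappa\ge2$ and $V$ is determined by $(a,b)$. For $f=y_2+x^2+x^4$ we have
\[
Vf=x\big(b+a(2+4x^2)\big),\qquad V^2f=ab+a^2(2+12x^2).
\]
If $x\ne0$, $V\ne0$ and $Vf=0$, then $V^2f=8a^2x^2>0$. If $x=0$, then $\nabla_Hf=0$ and $V^2f>0$ for $(a,b)=(1,0)$. Thus $L^*[f]>0$ everywhere. But $f(e^{tV})=t^4-t^2$ for $(a,b)=(1,-4)$, so $f$ is not h-quasiconvex.
\end{proof}

\begin{example}\label{groups}
For the higher Heisenberg groups $\Hh^n$, $n\ge2$, we have $\kappa=1$, because the bracket on $\g_1$ is a skew form of rank $2n>2$. There even $L^*$ gives a characterization. For a free Carnot group, $\kappa$ equals the step.

The group of unipotent upper triangular $n\times n$ matrices, $n\ge3$, has step $n-1$, but $\kappa=2$. Indeed, its $3\times3$ corner is a Heisenberg quotient. Moreover, its standard generators $e_i$ satisfy $\ad_{e_i}^2\g_1=0$. In the first layer of $\ff_3$ only the multiples of $E_1$ have this property, so there is no Engel quotient.
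\end{example}

\section{Applications to h-convex sets and to approximation}\label{sec:app}

For sets, the condition on flat ridges becomes a connectedness condition. This gives a horizontal counterpart of the classical Tietze--Nakajima theorem on local and global convexity.

\begin{cor}[Characterization of open h-convex sets]
Let $E\subset\G$ be open, let $f$ be the indicator function of $\G\setminus E$, and let $N\ge\kappa$ be even. Then $E$ is h-convex if and only if $L_N[f]\ge0$ in the viscosity sense and every connected component of $\X_E=\{(p,v):p,\,pe^v\in E\}$ contains a point of the form $(p,0)$.
\end{cor}

\begin{proof}
If $E$ is h-convex, use Proposition \ref{nec} and the paths $t\mapsto(p,tv)$. Conversely, $\X_E\cap\{M=0\}$ is open by upper semicontinuity. The set $\X_E\cap\{M=1\}$ consists of ridges. These are all flat by Theorem \ref{core} and Lemma \ref{line}, so this set is open too. Since $M(p,0)=0$ for $p\in E$, we get $M=0$ on $\X_E$.
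\end{proof}

One might hope to avoid flat ridges by describing the h-quasiconvex functions as limits of solutions of the strict inequality. Our last result rules this out. The construction imitates the four-point configuration known from separate and rank-one convexity \cite{T}.

\begin{prop}[Failure of approximation]
There is a continuous h-quasiconvex function on $\Hh$ that is not a locally uniform limit of h-quasiconvex functions without local maxima. In particular, it is not a locally uniform limit of viscosity solutions of $L[g]>0$.
\end{prop}

\begin{proof}
Horizontal segments in $\Hh$ are Euclidean segments. Two points $(x,y,z)$ and $(x',y',z')$ are joined by one exactly when $2(z'-z)=xy'-x'y$. Thus
\[
p_1=(0,0,0),\quad p_2=(1,0,0),\quad p_3=(0,1,\tfrac12),\quad p_4=(1,1,0)
\]
form a closed horizontal polygon. With indices taken modulo $4$, put $a_i=2p_i-p_{i+1}$, so that
\[
a_1=(-1,0,0),\quad a_2=(2,-1,-\tfrac12),\quad a_3=(-1,1,1),\quad a_4=(2,2,0).
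\]
For the pairs $12,13,14,23,24,34$ of these points, $2(z'-z)-(xy'-x'y)$ equals $-2,3,2,2,-5,2$. Hence, for small $r\in(0,1)$, no horizontal line meets two of the closed Euclidean balls of radius $r$ around the $a_i$. On each horizontal line, the function
\[
f(p)=\min\{r,|p-a_1|,\dots,|p-a_4|\}
\]
therefore equals $\min\{r,|p-a_i|\}$ for a single $i$. So $f$ is h-quasiconvex.

Let $g$ be h-quasiconvex with $|g-f|<r/3$ on the Euclidean ball of radius $4$ around the origin. For $p_3'=(x,y,z)$ near $p_3$, the points
\[
p_1'=p_1,\qquad p_2'=(2z/y,0,0),\qquad p_3',\qquad p_4'=((2z+x)/y,1,0)
\]
form a closed horizontal polygon near the original one. The points $a_i'=2p_i'-p_{i+1}'$ are then within $r/3$ of the $a_i$, so $g(a_i')<2r/3<g(p_1)$. Since $g(p_i')\le\max\{g(a_i'),g(p_{i+1}')\}$, we obtain successively
\[
g(p_1)\le g(p_2')\le g(p_3')\le g(p_4')\le g(p_1).
\]
Thus $g$ is constant near $p_3$, and it has a local maximum there. The last assertion follows because solutions of $L[g]>0$ are h-quasiconvex and have no local maxima.
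\end{proof}

\end{document}
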